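\documentclass[aip,jmp]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\res}{res}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Completeness of the binary Darboux transformation method for the
(1+1)-dimensional bidirectional matrix k-constrained KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that binary Darboux transformations have dense orbits on the
solutions of the (1+1)-dimensional bidirectional matrix k-constrained KP
hierarchy. On compact subsets of a convex domain, transforms of order $K$ of
any smooth solution approximate any other smooth solution, with all
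derivatives, faster than every power of $K$. No decay, smallness or
analyticity is assumed, and the Hermitian reduction is preserved. In
particular, the known exponential solutions of the stationary matrix
Davey-Stewartson system are dense among all its solutions. For the hyperbolic
version of this system the rate cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

Dressing and Darboux transformations produce exact solutions of soliton
equations by linear algebra alone \cite{ZS,MS}. They are especially effective
for the Kadomtsev-Petviashvili (KP) hierarchy \cite{Dickey} and for its
symmetry constraints, the k-cKP hierarchies \cite{KSS,Cheng,SS,WLG}.

Chvartatskyi and Sydorenko \cite{CS1} extended the matrix k-cKP hierarchy to
Lax pairs in which both operators are integro-differential. Their
bidirectional hierarchy, called (1+1)-BDk-cKP, includes stationary matrix
systems of Davey-Stewartson (DS) and modified Korteweg-de Vries (mKdV) type.
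They showed that binary Darboux transformations (BDTs) generate solutions of
it. Wider (2+1)-dimensional families and their Darboux transformations were
studied in \cite{CS2,CS3}, and deformed BDTs in \cite{CDM}. These works
construct solutions, but do not determine how much of the solution set the
construction reaches. The difficulty is that general solutions contain
arbitrary functions and need not decay or be analytic. For many members the
Cauchy problem is also ill posed.

For linear equations with constant coefficients, the corresponding question is
answered by Malgrange's theorem: exponential-polynomial solutions are dense
among smooth solutions on a convex domain \cite{Mal}. The nonlinear results
known to us concern special classes of solutions. Loop group factorization
describes the solutions with convergent dressing series \cite{SW,TU}.
Marchenko \cite{Mar} described the closure of the reflectionless
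Schr\"odinger potentials with a common lower spectral bound. Nabelek
\cite{Nab} obtained finite-gap KdV solutions as limits of shifted
multi-solitons. Domrin \cite{Dom} obtained all local holomorphic solutions of
soliton equations of parabolic type from formal scattering data.

Our aim is to prove that the BDT method is complete for the (1+1)-BDk-cKP
hierarchy in the class of all smooth solutions. The main result is
Theorem~\ref{main}. It states that BDTs of order at most $K$ carry any solution
to within $O(K^{-\infty})$ of any other, on any compact subset of a convex
domain. Here $O(K^{-\infty})$ means $O(K^{-\ell})$ for every $\ell$. The orders
of the operators and the sizes of the matrices are arbitrary.

The paper has the following plan. Section 2 recalls the hierarchy and puts it
in a local form. In Section 3 we encode its solutions by formal matrix series.
Section 4 describes the BDT that keeps the number of sources fixed. In
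Section 5 we prove the approximation theorem, deduce that the exponential
solutions of \cite{CS1} are dense, give examples and show that the rate is
optimal. The Conclusions discuss the limits of the result and some open
problems.

\section{The (1+1)-BDk-cKP hierarchy and its Hermitian reduction}

Throughout, $\Omega\subset\mathbb R^2$ is an open convex set with points
$p=(x,t)$. Functions are smooth and take values in complex matrices, and
$D=\partial_x$. For a differential operator $A=\sum v_iD^i$ we write $A\{f\}$
for its action on $f$, and $\{f\}A=\sum(-1)^i\partial_x^i(fv_i)$ for the
transposed action. Then
\begin{equation}\label{basic}
(AfD^{-1}g)_{<0}=A\{f\}D^{-1}g,\qquad (D^{-1}gA)_{<0}=D^{-1}(\{g\}A).
\end{equation}

Fix integers $k,N,m\ge1$ and $n,s\ge0$. Fix commuting $N\times N$ matrices
$J,\tilde J$ with $\det J\ne0$, and numbers $\gamma,c_0,\dots,c_s$ with
$c_s\ne0$. Put $c_l=0$ for $l>s$, and
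\[
L_0=JD^k,\qquad A_0=\tilde JD^n,\qquad P(\mu)=\sum_lc_l\mu^{l+1}.
\]
The general Lax pair of \cite{CS1} is
\begin{equation}\label{pair}
L=B+\sum_{i,j\ge0}c_{i+j}\,q_jD^{-1}r_i,\qquad
M=\partial_t-A-\gamma qD^{-1}r,
\end{equation}
where $A$ and $B$ are differential operators. We have scaled the nonzero
coefficient of $\partial_t$ to one and absorbed the constant matrix $\cM_0$ of
\cite{CS1} into $r=\cM_0{\bf r}^\top$. The functions $q_0=q$ and $r_0=r$ have
sizes $N\times m$ and $m\times N$. The others are their images under powers of
$M$ and of its transpose:
\begin{equation}\label{rec}
q_{j+1}=q_{j,t}-A\{q_j\}-\gamma q\omega_{0j},\quad
r_{i+1}=-r_{i,t}-\{r_i\}A+\gamma\omega_{i0}r,\quad
\partial_x\omega_{ij}=r_iq_j,
\end{equation}
for $0\le i,j\le s$. The antiderivatives $\omega_{ij}$ are among the unknowns.
The equations of the hierarchy are $[L,M]_{\ge0}=0$ and
\begin{equation}\label{eqs}
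\begin{aligned}
\gamma\Big(B\{q\}+\sum c_{i+j}q_j\omega_{i0}\Big)+\sum c_lq_{l+1}&=0,\\
\gamma\Big(\{r\}B-\sum c_{i+j}\omega_{0j}r_i\Big)+\sum c_lr_{l+1}&=0.
\end{aligned}
\end{equation}
They imply $[L,M]=0$ (Theorem 1 and Corollary 2 of \cite{CS1}). As in the
derivation of the hierarchy in \cite{CS1}, we require that
\begin{equation}\label{sato}
L=WL_0W^{-1},\qquad M=W(\partial_t-A_0)W^{-1}
\end{equation}
for some formal operator $W=I+w_1D^{-1}+w_2D^{-2}+\dots$.

Condition (\ref{sato}) holds automatically when $J$ and $\tilde J$ are scalar,
$B=JD^k+O(D^{k-2})$ and $A=\tilde J((L/J)^{n/k})_{\ge0}$. This covers the
examples of \cite{CS1}. Indeed, successive integrations in $x$ give $W_1$ with
$L=W_1L_0W_1^{-1}$. Then $W_1^{-1}MW_1=\partial_t-A_0-Y$, where $Y$ has
negative order and commutes with $D^k$. Hence $Y$ does not depend on $x$, and we
take $W=W_1W_2$ with an $x$-independent solution of $W_{2,t}=YW_2$.

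We now pass to block matrices with $m\times m$ blocks indexed by $0,\dots,s$.
Let $e_j$ be the block unit columns, and put
\[
H=(c_{i+j}I_m),\quad Q=(q_0,\dots,q_s),\quad
R=H\begin{pmatrix}r_0\\ \vdots\\ r_s\end{pmatrix},\quad
\Theta=H(\omega_{ij}),\quad E=\frac{\gamma}{c_s}e_0e_s^\top .
\]
Let $C$ be the companion matrix of $P$, so that $Ce_j=e_{j+1}$ for $j<s$ and
$Ce_s=-\sum_{l<s}(c_l/c_s)e_{l+1}$. The matrix $H$ is invertible, and
$EH=\gamma e_0e_0^\top$. The blocks of $CH$ are $c_{i+j-1}I_m$ for $i,j\ge1$
and zero otherwise, so $CH=HC^\top$. In this notation
\[
L=B+QD^{-1}R,\qquad M=\partial_t-A-QED^{-1}R.
\]
After $q_{s+1}$ and $r_{s+1}$ are eliminated, (\ref{rec})--(\ref{eqs}) become
\begin{equation}\label{local}
\begin{gathered}
Q_t=A\{Q\}-B\{Q\}E+QT,\qquad R_t=-\{R\}A+E\{R\}B-TR,\\
\Theta_x=RQ,\qquad T:=C+[E,\Theta].
\end{gathered}
\end{equation}
Thus a \emph{solution} is a collection $u=(B,A,Q,R,\Theta)$ that satisfies
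(\ref{sato}) and (\ref{local}).

For the Hermitian reduction, let $*$ denote the formal adjoint and assume
\begin{equation}\label{real}
L_0^*=L_0,\qquad A_0^*=-A_0,\qquad \gamma\in\mathbb R,\qquad
\bar c_l=(-1)^{l+1}c_l .
\end{equation}
A skew-Hermitian $L$ is first multiplied by the imaginary unit. Fix an
invertible $\cM_0=\cM_0^*$ and let $\cM=((-1)^jc_{i+j}\cM_0)_{i,j=0}^s$. Then
$\cM^*=-\cM$, while $E\cM$ and $C\cM$ are Hermitian. A solution is
\emph{Hermitian} if
\begin{equation}\label{herm}
L^*=L,\qquad M^*=-M,\qquad R=\cM Q^*,\qquad \Theta\cM+\cM\Theta^*=0 .
\end{equation}
This is the reduction $r=\cM_0q^*$ of \cite{CS1}, with a Hermitian
antiderivative of $Q^*Q$.

\section{Dressing series for the (1+1)-BDk-cKP hierarchy}

In this section we adapt Sato's description of KP reductions
\cite{SW,Dickey} to the pair (\ref{pair}). Put $d=Nk+m(s+1)$ and
$\cN=\lambda E-C$. Let $\Sigma$ be the $k\times k$ block matrix with $I_N$ on
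the superdiagonal, $\lambda J^{-1}$ in the lower left corner and zeros
elsewhere. The $d\times d$ matrices
\[
U_0=\Sigma\oplus0,\qquad V_0=(I_k\otimes\tilde J)\Sigma^n\oplus\cN
\]
commute. On rows $y$ of length $d$ whose entries are Laurent series in
$\lambda^{-1}$, define
\[
\nabla_xy=y_x+yU_0,\qquad \nabla_ty=y_t+yV_0.
\]

Write the first $k$ blocks of $y$ as $\sum_jy_{ij}\lambda^j$, $0\le i<k$, and
identify them with the pseudodifferential operator
$X=\sum y_{ij}D^iL_0^j$. Then $y=(X,a)$, where $a$ consists of the last
$m(s+1)$ entries, and
\[
\lambda y=(XL_0,\lambda a),\qquad \nabla_xy=(DX,a_x),\qquad
\nabla_ty=(X_t+XA_0,\ a_t+a\cN).
\]
We have $y=O(\lambda^{-1})$ exactly when $X$ has negative order and
$a=O(\lambda^{-1})$. Differential operators act on rows with $\nabla_x$ in
place of $D$.

A \emph{dressing series} is a formal $d\times d$ series
$\cW=I+\sum_{j\ge1}\cW_j(x,t)\lambda^{-j}$ such that
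\begin{equation}\label{UV}
\nabla_x\cW=U\cW,\qquad \nabla_t\cW=V\cW
\end{equation}
with $U,V$ polynomial in $\lambda$. It follows that $U_t-V_x+[U,V]=0$, and that
$U-U_0$ does not depend on $\lambda$. Let $\cV$ be the span of the rows of
$\cW$ over $C^\infty(\Omega)[\lambda]$. Condition (\ref{UV}) says that $\cV$ is
invariant under $\nabla_x$ and $\nabla_t$. An element of $\cV$ that is
$O(\lambda^{-1})$ is zero.

Let $w=(W,a)$ be the first $N$ rows of $\cW$, and $\zeta=(Z,b)$ the last
$m(s+1)$ rows. The \emph{fields} of $\cW$ are
\begin{equation}\label{fields}
\begin{gathered}
B=(WL_0W^{-1})_{\ge0},\qquad A=(WA_0W^{-1})_{\ge0},\\
Q=\res_\lambda a,\qquad R=\res_DZ,\qquad \Theta=\res_\lambda b ,
\end{gathered}
\end{equation}
where $\res$ takes the coefficient of the power $-1$. They are differential
polynomials in finitely many $\cW_j$.

We need the following case of the Drinfeld-Sokolov recursion \cite{DS}.

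\begin{lemma}\label{gauge}
For every series $Y(t,\lambda)=O(\lambda^{-1})$ the equation
\begin{equation}\label{G}
G_t+G\cN=(\cN+Y)G
\end{equation}
has a formal solution $G=G_0(t)+O(\lambda^{-1})$ with $G_0$ block upper
unitriangular.
\end{lemma}

\begin{proof}
If $\gamma=0$, take $G_0=I$. The other coefficients are then found successively
from linear ordinary differential equations.

Let $\gamma\ne0$, and give $\lambda^le_ie_j^\top$ the degree $(s+1)l+i-j$. Then
$\deg Y\le-1$. The leading part $\cN_1$ of $\cN$ is invertible and has degree
one. Every homogeneous element of degree $j$ is a block diagonal matrix times
$\cN_1^j$, and conjugation by $\cN_1$ permutes diagonal blocks cyclically.
Hence, if $\deg Y\le j\le-1$, then up to terms of lower degree
\[
Y=h\cN^j+[\cN,X],\qquad h=I_{s+1}\otimes h_0(t),\qquad \deg X\le j-1.
\]
Put $G^{(j)}=I+(\int h\,dt)\cN^j-X$. The substitution $G=G^{(j)}G'$ replaces
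$Y$ in (\ref{G}) by
\[
(G^{(j)})^{-1}\big([\cN,G^{(j)}]+YG^{(j)}-G^{(j)}_t\big),
\]
which has degree at most $j-1$. So $G=G^{(-1)}G^{(-2)}\cdots$ is a solution.
It satisfies $\deg(G-I)\le-1$, which gives the stated form.
\end{proof}

\begin{theorem}\label{series}
(a) The fields of a dressing series form a solution.

(b) For every solution there is a dressing series whose fields have the same
$L$, $M$, $q$ and $r$. Only the choice of the antiderivatives $\omega_{ij}$
changes, with the effect
\begin{equation}\label{change}
Q\mapsto QG_0,\qquad R\mapsto G_0^{-1}R,\qquad
T\mapsto G_0^{-1}TG_0+G_0^{-1}G_{0,t},
\end{equation}
where $G_0(t)$ is block upper unitriangular.
\end{theorem}

\begin{proof}
Put $F=(D^{-1}(RA-ERB))_{\ge0}$ and consider the linear problems
\begin{align}
\lambda w&=Bw+Q\zeta, & \nabla_x\zeta&=Rw,\label{linx}\\
\nabla_tw&=Aw+QE\zeta, & \nabla_t\zeta&=Fw+(\lambda E-T)\zeta.\label{lint}
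\end{align}
Suppose that (\ref{linx}) holds. Let $w'$ and $\zeta'$ be the left sides minus
the right sides in (\ref{lint}). By (\ref{basic}),
\[
A(Q\zeta)=A\{Q\}\zeta+(AQD^{-1}R)_{\ge0}w,\qquad
DF=RA-\{R\}A-E(RB-\{R\}B),
\]
and $B(QE\zeta)$ expands in the same way as $A(Q\zeta)$. Applying $\nabla_t$ to
(\ref{linx}) and using these formulae, we get
\begin{equation}\label{defect}
\begin{aligned}
(\lambda-B)w'-Q\zeta'&=[M,L]_{\ge0}\,w+(Q_t-A\{Q\}+B\{Q\}E-QT)\zeta,\\
\nabla_x\zeta'-Rw'&=(R_t+\{R\}A-E\{R\}B+TR)w+[E,\Theta_x-RQ]\zeta .
\end{aligned}
\end{equation}

(a) In each equation of (\ref{linx}), the difference of the two sides lies in
$\cV$. By (\ref{fields}) it is $O(\lambda^{-1})$, so it vanishes. In particular
$Z=D^{-1}RW$ and $\Theta_x=RQ$. The same argument proves (\ref{lint}). For its
second equation we use that $ZA_0-EZL_0-FW$ has negative order and that
$b\cN-(\lambda E-T)b=O(\lambda^{-1})$. The operator components of
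(\ref{linx})--(\ref{lint}) give (\ref{sato}), so $[L,M]=0$. Now (\ref{defect})
with $w'=\zeta'=0$ gives (\ref{local}).

(b) We solve (\ref{linx})--(\ref{lint}) one component at a time. Take $W$ from
(\ref{sato}) and put $Z=D^{-1}RW$. These operators satisfy (\ref{linx}) and the
first equation of (\ref{lint}). By (\ref{defect}), the defect $Z'$ in the
remaining equation satisfies $DZ'=0$. Hence $Z'=0$.

For the other component, (\ref{linx}) reads
\[
a=\sum_{j\ge0}\lambda^{-j-1}B^j\{Qb\},\qquad b_x=Ra.
\]
Successive integrations in $x$ give a solution with
$b=I+\Theta\lambda^{-1}+\dots$. Every other Laurent solution is $(a,b)$
multiplied on the right by a series independent of $x$, as one sees by removing
leading coefficients one at a time. By (\ref{defect}), the defect $(a',b')$ is
such a solution, and $b'=O(\lambda^{-1})$ by the definition of $T$. Therefore
\begin{equation}\label{Y}
(a',b')=-(a,b)Y(t,\lambda),\qquad Y=O(\lambda^{-1}).
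\end{equation}
With $G$ from Lemma~\ref{gauge}, the rows $w=(W,aG)$ and $\zeta=(Z,bG)$ satisfy
all of (\ref{linx})--(\ref{lint}).

The matrix with block rows $w,\nabla_xw,\dots,\nabla_x^{k-1}w,\zeta$ has the
form $\cW_0+O(\lambda^{-1})$. Here $\cW_0$ is the direct sum of a lower
unitriangular matrix and $G_0$. Since $J$ is invertible,
(\ref{linx})--(\ref{lint}) show that the span of these rows over
$C^\infty(\Omega)[\lambda]$ is invariant under $\nabla_x$ and $\nabla_t$.
Multiplication on the left by $\cW_0^{-1}$ therefore gives a dressing series.
Its first and last block rows are $w$ and $G_0^{-1}\zeta$. So $W$ is unchanged,
and (\ref{change}) follows from (\ref{linx})--(\ref{lint}). The first block $q$
of $Q$ and the last block $c_sr$ of $R$ are unchanged because $G_0$ is upper
unitriangular.
\end{proof}

From now on we choose the antiderivatives as in Theorem~\ref{series}(b), so
that every solution is given by a dressing series.

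Assume now (\ref{real}). For functions of $\lambda$ write
$f^*(\lambda)=f(\bar\lambda)^*$, and put
\[
\Gamma=\big((-1)^j\delta_{i+j,k-1}J^{-1}\big)_{i,j=0}^{k-1}\oplus(-\cM),
\qquad f^\dagger=\Gamma f^*\Gamma^{-1}.
\]
Then $\Gamma^*=-\Gamma$. We call $f$ \emph{unitary} if $ff^\dagger=I$. For
$y=(X,a)$ and $\tilde y=(\tilde X,\tilde a)$ define
\[
\langle y,\tilde y\rangle=\res_\lambda(y\Gamma\tilde y^*)
=\res_D(X\tilde X^*)-\res_\lambda(a\cM\tilde a^*).
\]
The two expressions agree, as one checks on the monomials $D^iL_0^j$. This
pairing is skew-Hermitian, and $\lambda$ is symmetric for it. The second
expression shows that it obeys the Leibniz rule for $\nabla_x$ and $\nabla_t$.
Equivalently, $U_0^\dagger=-U_0$ and $V_0^\dagger=-V_0$. A dressing series is
unitary exactly when the pairing vanishes on $\cV$. In that case
$U^\dagger=-U$ and $V^\dagger=-V$.

\begin{theorem}\label{unit}
The fields of a unitary dressing series form a Hermitian solution. For a
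Hermitian solution, the series in Theorem~\ref{series}(b) can be chosen
unitary.
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{pairings}
\begin{gathered}
\langle\nabla_x^iw,\nabla_x^jw\rangle=(-1)^j\res_D(D^iWW^*D^j),\\
\langle w,\zeta\rangle=-R^*-Q\cM,\qquad
\langle\zeta,\zeta\rangle=-\Theta\cM-\cM\Theta^* .
\end{gathered}
\end{equation}
If all these vanish, then $WW^*=I$, and (\ref{herm}) follows.

Conversely, assume (\ref{herm}) and follow the proof of
Theorem~\ref{series}(b). The operator $W^*W$ commutes with $L_0$ and with
$\partial_t-A_0$. Replacing $W$ by $W(W^*W)^{-1/2}$, we may assume $WW^*=I$.
Take $w=(W,a)$ and $\zeta=(Z,b)$, before multiplication by $G$. All the
pairings (\ref{pairings}) vanish. By the Leibniz rule and (\ref{linx}), so do
all $\langle\nabla_x^iw,\zeta\rangle$.

By (\ref{linx}), $\lambda^j\nabla_x^iw$ is a combination of the rows
$\nabla_x^{i'}w$ and $\lambda^{j'}\zeta$ with $j'<j$. It is therefore enough to
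make the skew-Hermitian matrices $h_j=\langle\lambda^j\zeta,\zeta\rangle$
vanish. We know that $h_0=0$. If $h_0=\dots=h_{j-1}=0$, then
\[
\partial_xh_j=R\langle\lambda^jw,\zeta\rangle
+\langle\zeta,\lambda^jw\rangle R^*=0 .
\]
Multiplying $(a,b)$ on the right by $I+\frac12h_j\cM^{-1}\lambda^{-j-1}$
removes $h_j$. It preserves (\ref{linx}), $\Theta$ and the earlier $h_i$. So we
may assume that the pairing vanishes on the span of all $\lambda^j\nabla_x^iw$
and $\lambda^j\zeta$.

By (\ref{Y}), $\nabla_t\zeta+(0,bY)$ belongs to this span. Differentiating
$h_j=0$ in $t$ gives
\[
\res_\lambda\lambda^jb(Y\cM+\cM Y^*)b^*=0,\qquad j\ge0.
\]
Hence $Y^\dagger=-Y$, where $\dagger$ is restricted to the last diagonal block.
It follows that $(G^\dagger G)_t=[\cN,G^\dagger G]$. The matrix $\cM$ is a block
upper triangular matrix times the block reversal. Hence $\dagger$ preserves the
filtration by degree used in Lemma~\ref{gauge}. Thus $G(G^\dagger G)^{-1/2}$ is
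a well-defined unitary solution of (\ref{G}) of the required form.
Multiplication by it preserves the pairing, so the resulting series is unitary.
\end{proof}

\section{Binary Darboux transformations with a fixed number of sources}

In general the BDT of \cite{CS1} adds new sources to the Lax pair. To compare
solutions of one system, we need a version that keeps $m$ fixed. We obtain it
from the standard rational Darboux matrix \cite{ZS,Sakh,TU}.

Let $\cW$ be a dressing series and $p_0\in\Omega$. Let $\Phi(p,\lambda)$ solve
\[
\Phi_x=U\Phi,\qquad \Phi_t=V\Phi,\qquad \Phi(p_0,\lambda)=I.
\]
It is invertible and entire in $\lambda$. Choose numbers
$\lambda_j\ne\tilde\lambda_i$, constant columns $\xi_j$ and constant rows
$\eta_i$, for $1\le i,j\le K$. Put
\begin{equation}\label{data}
\varphi_j=\Phi(p,\lambda_j)\xi_j,\qquad
\psi_i=\eta_i\Phi(p,\tilde\lambda_i)^{-1},\qquad
\Delta_{ij}=\frac{\psi_i\varphi_j}{\lambda_j-\tilde\lambda_i}.
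\end{equation}
Let $\varphi$ have columns $\varphi_j$ and $\psi$ have rows $\psi_i$. Let
$\Lambda$ and $\tilde\Lambda$ be the diagonal matrices of the $\lambda_j$ and
the $\tilde\lambda_i$. Denote by $\varphi^{(1)}$ the first $N$ rows of
$\varphi$, and by $\varphi^{(2)}$ its last $m(s+1)$ rows. Denote by
$\psi^{(1)}J$ the $k$th block of $N$ columns of $\psi$, and by $\psi^{(2)}$ its
last $m(s+1)$ columns.

\begin{theorem}\label{bdt}
On the set where $\det\Delta\ne0$, put
\begin{equation}\label{darboux}
\cD=I-\varphi\Delta^{-1}(\lambda-\tilde\Lambda)^{-1}\psi .
\end{equation}
Then $\cD\cW$ is a dressing series. We have
$\Delta_x=\psi^{(1)}\varphi^{(1)}$, and the new solution is given by
\begin{equation}\label{new}
\begin{aligned}
\hat W&=(I-\varphi^{(1)}\Delta^{-1}D^{-1}\psi^{(1)})W, &
\hat Q&=Q-\varphi^{(1)}\Delta^{-1}\psi^{(2)},\\
\hat R&=R-\varphi^{(2)}\Delta^{-1}\psi^{(1)}, &
\hat\Theta&=\Theta-\varphi^{(2)}\Delta^{-1}\psi^{(2)}.
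\end{aligned}
\end{equation}
If $\cW$ is unitary, $\tilde\lambda_j=\bar\lambda_j$ and
$\eta_j=\xi_j^*\Gamma^{-1}$, then the new solution is Hermitian.
\end{theorem}

\begin{proof}
From $\Delta\Lambda-\tilde\Lambda\Delta=\psi\varphi$ we obtain
\[
\cD^{-1}=I+\varphi(\lambda-\Lambda)^{-1}\Delta^{-1}\psi,\qquad
\cD(\lambda_j)\varphi_j=0,\qquad \psi_i\cD^{-1}(\tilde\lambda_i)=0 .
\]
Consider the rational rows $y$ that satisfy $y(\lambda_j)\varphi_j=0$ for all
$j$ and equal a polynomial plus a combination of the
$\psi_i/(\lambda-\tilde\lambda_i)$. This class contains the rows of $\cD$. It is
invariant under $y\mapsto y_x+yU$ and $y\mapsto y_t+yV$. For each $y$ in it,
$y\cD^{-1}$ has no finite poles. So $(\cD_x+\cD U)\cD^{-1}$ and
$(\cD_t+\cD V)\cD^{-1}$ are polynomials, and $\cD\cW$ is a dressing series. The
proof of Theorem~\ref{series}(a) is local, so its fields form a solution.

Since $\partial_\lambda U=\partial_\lambda U_0$ is constant, we get
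$\Delta_x=\psi^{(1)}\varphi^{(1)}$. For the same reason
$y=(\lambda-\tilde\Lambda)^{-1}\psi\cW$ satisfies $\nabla_xy=\psi^{(1)}w$. Thus
\[
y=(D^{-1}\psi^{(1)}W,\ \psi^{(2)}\lambda^{-1}+\dots),
\]
and $\cD\cW=\cW-\varphi\Delta^{-1}y$ gives (\ref{new}).

In the last case of the theorem, $\Phi$ is unitary,
$\psi=\varphi^*\Gamma^{-1}$ and $\Delta^*=\Delta$. Hence
$\cD^\dagger=\cD^{-1}$, and Theorem~\ref{unit} applies.
\end{proof}

We call (\ref{new}) a \emph{BDT of order $K$}. In the last case of the theorem
we call it a \emph{Hermitian BDT}.

\section{Completeness of the dressing method}

The dressing series of a smooth solution is divergent in general. We first
realize it as an asymptotic expansion of true solutions of (\ref{UV}). We then
make these solutions holomorphic near $\lambda=\infty$, and finally rational.

Fix a compact convex polygon $\Pi\subset\Omega$ with nonempty interior, and a
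point $p_0\in\Pi$. Let $\mathfrak B_j$ be the Banach algebra of $d\times d$
matrices of class $C^j$ on $\Pi$. Put $z=1/\lambda$. A smooth function is
\emph{flat} if all its derivatives vanish at $z=0$.

\begin{lemma}\label{wave}
For every dressing series $\cW$ there are $\epsilon_0>0$ and a smooth
invertible matrix $\chi$ on $\Pi\times\{|z|\le\epsilon_0\}$ with the following
properties. Its Taylor series in $z,\bar z$ at $z=0$ is $\cW$, and for $z\ne0$
\[
\chi_x+\chi U_0=U\chi,\qquad \chi_t+\chi V_0=V\chi .
\]
If $\cW$ is unitary, $\chi$ can be chosen unitary.
\end{lemma}

\begin{proof}
Put $\alpha=Udx+Vdt$ and $\alpha_0=U_0dx+V_0dt$. Let
$\delta={\rm d}-[\alpha_0,\cdot\,]$, where ${\rm d}$ is the exterior derivative
in $p$ and the commutator is graded. By Borel's lemma there is a smooth
$\chi_0$ with Taylor series $\cW$. By (\ref{UV}), the form
\[
\beta=\chi_0^{-1}(\alpha\chi_0-{\rm d}\chi_0)-\alpha_0
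\]
is flat. The zero-curvature equation gives $\delta\beta=\beta\wedge\beta$. We
look for $\chi=\chi_0f$, where $\delta f=\beta f$ and $f-I$ is flat.

The main step is a homotopy for $\delta$ that grows only polynomially in
$\lambda$. In one variable this is achieved by choosing the limit of
integration separately for each matrix entry \cite{BC}. Here we average over
the vertices $p_1,p_2,\dots$ of $\Pi$.

Let $\vartheta(p)=\operatorname{ad}(xU_0+tV_0)$, so that
$\delta=e^{\vartheta}\,{\rm d}\,e^{-\vartheta}$. For an $l$-form $\sigma$ with
$l=1,2$, set
\[
(\cH_i\sigma)(p)=\int_0^1\tau^{l-1}e^{(1-\tau)\vartheta(p-p_i)}\,
\iota_{p-p_i}\sigma\big(p_i+\tau(p-p_i)\big)\,d\tau .
\]
This is the Poincar\'e operator with centre $p_i$, conjugated by
$e^\vartheta$. Hence $\delta\cH_i+\cH_i\delta=1$ on 1-forms.

The commuting operators $\vartheta(p)$ have joint eigenvalues $\vartheta_a(p)$,
linear in $p$, and spectral projections $\pi_a$. These are algebraic functions
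of $\lambda$. For large $|\lambda|$ they are given by convergent Puiseux
series, so they and their derivatives grow at most polynomially. Define
\[
\cH=\sum_{a,i}\frac{e^{\operatorname{Re}\vartheta_a(p_i)}}
{\sum_{i'}e^{\operatorname{Re}\vartheta_a(p_{i'})}}\;\pi_a\cH_i .
\]
The sum is single-valued and smooth for large $|\lambda|$, and
$\delta\cH+\cH\delta=1$ on 1-forms. The operator $\pi_ae^{\vartheta(p)}$ is
$e^{\vartheta_a(p)}$ times a polynomial in $p$ with Puiseux coefficients. So
the only possible exponential growth in the kernel of $\cH$ comes from scalar
factors of modulus
\[
\frac{\exp\operatorname{Re}\vartheta_a\big(p_i+(1-\tau)(p-p_i)\big)}
{\sum_{i'}\exp\operatorname{Re}\vartheta_a(p_{i'})}\le1 .
\]
The inequality holds because a real linear function on $\Pi$ is largest at a
vertex. Differentiation in $p,z,\bar z$ multiplies these factors by functions
of polynomial growth. Therefore $\cH$ and each of its $z,\bar z$-derivatives
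has polynomially bounded norm in every $C^j(\Pi)$.

It follows that $f\mapsto\cH(\beta f)$ is a flat family of operators on each
$\mathfrak B_j$. For small $z$, the Neumann series solves
\[
f=I+\cH(\beta f)
\]
in $\mathfrak B_1$, and $f-I$ is flat with values in every $\mathfrak B_j$.
Put $\sigma=\delta f-\beta f$. Then $\delta(\beta f)=-\beta\wedge\sigma$, and
the homotopy identity gives $\sigma=\cH(\beta\wedge\sigma)$. For small $z$ the
right side is a contraction in the supremum norm, so $\sigma=0$. The equation
$\delta f=\beta f$ then shows that $f$ is smooth for $z\ne0$ on one fixed disc.

In the unitary case, $\delta(\chi^\dagger\chi)=0$ and $\chi^\dagger\chi-I$ is
flat. We replace $\chi$ by $\chi(\chi^\dagger\chi)^{-1/2}$.
\end{proof}

The next lemma is a small-norm $\bar\partial$-correction, in the spirit of
\cite{ZM}. Fix $\Phi$ as in Section 4. A family $\cG(p,z)$ is
\emph{admissible} if, for $z\ne0$,
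\[
\cG=\Psi g\Phi^{-1},
\]
where $g$ does not depend on $p$, the matrix $\Psi$ is invertible and entire in
$\lambda$, and $\Psi(p_0,\lambda)=I$.

\begin{lemma}\label{corr}
Let $\epsilon\le1$. Let $\cG$ be an admissible, smooth, invertible
$\mathfrak B_j$-valued function on $|z|\le\epsilon$, with $\cG|_{z=0}=I$. Put
$\rho=(\partial_{\bar z}\cG)\cG^{-1}$, and suppose that
$\|\rho\|=\sup_z\|\rho\|_{\mathfrak B_j}$ is below a small absolute constant.
Then there is a continuous invertible $\mathfrak B_j$-valued function $f$ on
the Riemann sphere such that:
\begin{enumerate}
\item $f$ is holomorphic for $|z|>\epsilon$, $f|_{z=0}=I$, and
$\|f-I\|\le{\rm const}\,\|\rho\|$;
\item $f\cG$ is holomorphic and admissible in $|z|<\epsilon$;
\item $f$ is unitary if $\cG$ is unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
The Cauchy transform of the disc has norm at most $2\epsilon$ in the supremum
norm. So the Neumann series solves
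\[
f_0(z)=I-\frac1\pi\iint_{|z'|<\epsilon}\frac{f_0(z')\rho(z')}{z-z'}\,d^2z' .
\]
The function $f=f_0(0)^{-1}f_0$ has property 1. In the disc
$\partial_{\bar z}f=-f\rho$, so $f\cG$ is holomorphic there.

We have $f\cG=\Psi_1g_1\Phi^{-1}$, where $g_1=(f\cG)|_{p_0}$ and
$\Psi_1=f\Psi\,(f|_{p_0})^{-1}$. The matrix $\Psi_1$ is continuous in
$\lambda\in\mathbb C$ and holomorphic for $|z|>\epsilon$. For $0<|z|<\epsilon$
it equals $f\cG\,\Phi g_1^{-1}$, which is also holomorphic. By Morera's theorem
it is entire.

If $\cG$ is unitary, then $ff^\dagger=(f\cG)(f\cG)^\dagger$ in the disc. So
$ff^\dagger$ is holomorphic on the whole sphere, and it equals $I$.
\end{proof}

\begin{theorem}\label{main}
Let $u$ and $u'$ be two smooth solutions of the same member of the hierarchy on
an open convex set $\Omega$, with antiderivatives chosen as in
Theorem~\ref{series}(b). Let $\Pi\subset\Omega$ be compact. For every large $K$
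there is a BDT of order at most $K$, with $\det\Delta\ne0$ on $\Pi$, that
transforms $u$ into a solution $u_K$ such that
\begin{equation}\label{rate}
\|u_K-u'\|_{C^j(\Pi)}=O(K^{-\ell})\qquad\text{for all } j \text{ and } \ell .
\end{equation}
If $u$ and $u'$ are Hermitian, with antiderivatives chosen as in
Theorem~\ref{unit}, then the BDTs can be chosen Hermitian.
\end{theorem}

\begin{proof}
Enlarge $\Pi$ to a convex polygon in $\Omega$. Let $\cW,\cW'$ be the dressing
series of $u,u'$, and let $\Phi,\Phi'$ be their fundamental matrices. Let
$n_0\ge1$ bound the degrees of $U$ and $V$. Put
\[
\nu=\lfloor K/(2d)\rfloor,\qquad \epsilon=\nu^{-1/(2n_0)} .
\]
The construction below does not depend on $j$. Each estimate holds in every
$\mathfrak B_j$ once $K$ is large enough.

\emph{Step 1: a holomorphic approximation.}
Take $\chi,\chi'$ from Lemma~\ref{wave} and put $\cG=\chi'\chi^{-1}$. Then
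$\cG=\Phi'g\Phi^{-1}$ with $g=\cG|_{p_0}$, so $\cG$ is admissible. Its Taylor
series $\cW'\cW^{-1}$ does not contain $\bar z$, so $\partial_{\bar z}\cG$ is
flat. Lemma~\ref{corr} gives a family that is holomorphic in $|z|<\epsilon$:
\[
\cG_1=\Psi_1g_1\Phi^{-1}=\cG+O(\epsilon^\infty).
\]
Here $g_1(0)=I$ and $g_1=I+O(\epsilon)$. In the Hermitian case $g_1$ is
unitary.

\emph{Step 2: rational data.}
Write $g_1=(I+X)(I-X)^{-1}$. Then $X$ is holomorphic in $|z|<\epsilon$, with
$X(0)=0$ and $\|X\|\le1/4$. By Cauchy's estimates, its Taylor polynomial
$X_\nu$ of degree $\nu$ differs from $X$ by at most $2^{-\nu-2}$ on
$|z|\le\epsilon/2$.

We use the realization calculus of \cite{BGK}. Write
$X_\nu=\mathsf c(\lambda-\mathsf a)^{-1}\mathsf b$, where $\mathsf a$ is a
nilpotent block shift of size $d\nu$. In the Hermitian case $X^\dagger=-X$.
There we realize $Y=X_\nu/2$ in this way instead, and take the direct sum
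realization of $X_\nu=Y-Y^\dagger$, which has size $2d\nu$.

For any $\tilde X=\mathsf c(\lambda-\mathsf a)^{-1}\mathsf b$, the matrix
$\tilde g=(I+\tilde X)(I-\tilde X)^{-1}$ satisfies
\[
\tilde g=I+2\mathsf c(\lambda-\mathsf a-\mathsf{bc})^{-1}\mathsf b,\qquad
\det\tilde g=\frac{\det(\lambda-\mathsf a+\mathsf{bc})}
{\det(\lambda-\mathsf a-\mathsf{bc})}.
\]
Let $\lambda_i$ be the eigenvalues of $\mathsf a-\mathsf{bc}$, and
$\tilde\lambda_i$ those of $\mathsf a+\mathsf{bc}$. After an arbitrarily small
perturbation of the realization, all these numbers are distinct and avoid any
prescribed finite set. In the Hermitian case we perturb the realization of $Y$,
which keeps $\tilde X^\dagger=-\tilde X$.

To justify the perturbation, note that the requirement is the nonvanishing of a
polynomial in the real and imaginary parts of the parameters. This polynomial
is not identically zero. Indeed, take $\mathsf a$ generic and diagonal, take
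$\mathsf{bc}$ with nonzero diagonal entries, and scale $\mathsf b$ to be small.
To first order the eigenvalues are then
$\mathsf a_{ii}\mp(\mathsf{bc})_{ii}$.

We fix the perturbation so that $\|X-\tilde X\|\le2^{-\nu}$ on
$|z|\le\epsilon/2$. Then $\tilde g$ is holomorphic and invertible on this disc,
so all $\lambda_i$ and $\tilde\lambda_i$ lie outside it.

\emph{Step 3: a rational approximation.}
Let $\theta(|z|/\epsilon)$ be a smooth cut-off with values in $[0,1]$, equal to
$1$ for $|z|\le\epsilon/4$ and to $0$ for $|z|\ge\epsilon/2$. Put
\[
X_2=\theta X+(1-\theta)\tilde X,\qquad g_2=(I+X_2)(I-X_2)^{-1},\qquad
\cG_2=\Psi_1g_2\Phi^{-1}.
\]
On $|z|\le\epsilon/2$ we have $\cG_2=\cG_1\,\Phi g_1^{-1}g_2\Phi^{-1}$, and
$\cG_2=\cG_1$ for $|z|\le\epsilon/4$. On the annulus between these circles,
Gronwall's inequality gives
\[
\|\Phi^{\pm1}\|_{\mathfrak B_j}\le\exp({\rm const}\,|\lambda|^{n_0})
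\le\exp({\rm const}\sqrt\nu).
\]
Hence $\cG_2-\cG_1$ and $\partial_{\bar z}\cG_2$ are $O(2^{-\nu/2})$.

Apply Lemma~\ref{corr} to $\cG_2$ on $|z|\le\epsilon/2$, and call the resulting
factor $f_2$. The function $\cD=f_2\cG_2$ is holomorphic inside this disc and
continuous across its boundary. Outside the disc,
\begin{equation}\label{outside}
\cD=f_2\Psi_1\,\tilde g\,\Phi^{-1},
\end{equation}
where $f_2\Psi_1$ is holomorphic and invertible. So $\cD$ is rational in
$\lambda$, and it equals $I$ at $\lambda=\infty$.

On $|z|\le\epsilon/2$ we have $\cD=\cG+O(\epsilon^\infty)$. Compute the Taylor
coefficients of $\cD$ by Cauchy's integral over $|z|=\epsilon/4$, and expand
$\cG$ there by Taylor's formula. This shows that each fixed coefficient of
$\cD-\cW'\cW^{-1}$ is $O(\epsilon^\infty)=O(K^{-\infty})$. The same then holds
for $\cD\cW-\cW'$.

\emph{Step 4: $\cD$ is a Darboux matrix.}
The pole of $\tilde g$ at $\tilde\lambda_i$ is simple, with residue of rank
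one. Let $\eta_i$ span the rows of this residue, and choose $\xi_i\ne0$ with
$\tilde g(\lambda_i)\xi_i=0$. Define $\varphi,\psi,\Delta$ by (\ref{data}). By
(\ref{outside}), for some matrix $\Xi(p)$,
\[
\cD=I+\Xi(\lambda-\tilde\Lambda)^{-1}\psi,\qquad \cD(\lambda_i)\varphi_i=0 .
\]
Thus $\varphi+\Xi\Delta=0$.

Suppose that $\Delta y=0$ at some point of $\Pi$. Then $\varphi y=0$, and
$\Delta\Lambda-\tilde\Lambda\Delta=\psi\varphi$ gives $\Delta\Lambda y=0$. So
$\ker\Delta$ is $\Lambda$-invariant. If it were nonzero, it would contain a
coordinate vector, because the $\lambda_i$ are distinct. Some $\varphi_i$ would
then vanish, which is impossible. Hence $\Delta$ is invertible on $\Pi$, and
$\cD$ has the form (\ref{darboux}), with order at most $2d\nu\le K$. Now
(\ref{rate}) follows from Step 3 and (\ref{fields}).

In the Hermitian case $\tilde g^{-1}=\tilde g^\dagger$. So we can number the
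points in such a way that $\tilde\lambda_i=\bar\lambda_i$. The residue of
$\tilde g^{-1}$ at $\lambda_i$ has its range spanned by $\Gamma\eta_i^*$, and
this range lies in $\ker\tilde g(\lambda_i)$. We take $\xi_i=-\Gamma\eta_i^*$,
that is, $\eta_i=\xi_i^*\Gamma^{-1}$.
\end{proof}

We now specialize to the zero seed $\cW=I$. Let $J,\tilde J$ be scalar and
$\gamma\ne0$. Take points $(\kappa_j,\mu_j)$ and
$(\tilde\kappa_i,\tilde\mu_i)$ on the curve $\gamma J\kappa^k+P(\mu)=0$, with
$\kappa_j^k\ne\tilde\kappa_i^k$. Take columns $f_j\in\mathbb C^N$ and
$h_j\in\mathbb C^m$, and rows $\tilde f_i,\tilde h_i$ of the same lengths. Put
\begin{equation}\label{expo}
\begin{gathered}
\varphi^{(1)}_j=f_je^{\kappa_jx+(\tilde J\kappa_j^n+\mu_j)t},\qquad
\psi^{(1)}_i=\tilde f_ie^{-\tilde\kappa_ix-(\tilde J\tilde\kappa_i^n+\tilde\mu_i)t},\\
\Delta_{ij}=\frac{\psi^{(1)}_i\varphi^{(1)}_j}{\kappa_j-\tilde\kappa_i}
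-\frac{\gamma\,\tilde h_ih_j}{\mu_j-\tilde\mu_i},\qquad
W=I-\varphi^{(1)}\Delta^{-1}D^{-1}\psi^{(1)},\\
q=-\varphi^{(1)}\Delta^{-1}\tilde h,\qquad r=-h\Delta^{-1}\psi^{(1)} .
\end{gathered}
\end{equation}
These are the solutions that the dressing of \cite{CS1} produces from the zero
seed and single exponentials. In the notation of that paper,
$\cM_1=-\gamma\tilde hh$.

\begin{corollary}\label{dense}
Let $J,\tilde J$ be scalar and $\gamma\ne0$. Every smooth solution on $\Omega$
is approximated, in the sense of (\ref{rate}), by solutions (\ref{expo}) with
$\Delta$ of size at most $K$. For a Hermitian solution the approximants can be
chosen Hermitian.
\end{corollary}

\begin{proof}
Outside a finite set of $\lambda$, the matrices $U_0,V_0$ have a joint
eigenbasis that depends locally holomorphically on $\lambda$. In the first
block the eigenvectors are $(1,\kappa,\dots,\kappa^{k-1})^\top\otimes f$, with
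$J\kappa^k=\lambda$. In the second block put
${\bf v}(\mu)=\sum_j\mu^je_j$, where $P(\mu)+\gamma\lambda=0$. The right and
left eigenvectors of $\cN$ with eigenvalue $-\mu$ are $H{\bf v}(\mu)h$ and
$\tilde h{\bf v}(\mu)^\top$.

Call a column or row \emph{elementary} if each of its two blocks is a joint
eigenvector or zero. We have
\[
{\bf v}(\tilde\mu)^\top H{\bf v}(\mu)
=\frac{P(\mu)-P(\tilde\mu)}{\mu-\tilde\mu}\,I_m .
\]
So elementary data in Theorem~\ref{bdt} give (\ref{expo}), once the columns are
multiplied by $e^{\mu_jt}$ and the rows by $e^{-\tilde\mu_it}$. Such rescalings
do not change $\cD$. Neither does an invertible recombination of columns, or of
rows, attached to the same point.

Apply Theorem~\ref{main} to the zero seed, with all
$\lambda_j,\tilde\lambda_i$ outside the exceptional set. After a small
perturbation, all coordinates of $\xi_j$ and $\eta_i$ in the eigenbases are
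nonzero. The annihilator of $\xi_j$ is then spanned by elementary rows, each
with one nonzero coordinate in each block.

Replace $\xi_j$ by a full eigenbasis at $\lambda_j$. Add $d-1$ elementary rows
at $\lambda_j+\varepsilon$ that tend to a basis of the annihilator of $\xi_j$
as $\varepsilon\to0$. Treat each $\eta_i$ in the same way, with rows and
columns interchanged. All data are now elementary, and the order has been
multiplied by $2d-1$.

Recombine each eigenbasis into the original vector and $d-1$ complementary
vectors. Multiply the added rows and columns by $\varepsilon$. List rows and
columns as original, complementary, added. As $\varepsilon\to0$, the new
matrices $\varphi,\psi,\Delta$ tend, with all derivatives on $\Pi$, to
\[
(\varphi,\ \ast,\ 0),\qquad
\begin{pmatrix}\psi\\ \ast\\ 0\end{pmatrix},\qquad
\begin{pmatrix}\Delta&\ast&0\\ \ast&\ast&\Delta'\\ 0&\Delta''&0\end{pmatrix},
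\]
where $\Delta'$ and $\Delta''$ are constant and invertible. The last matrix is
invertible, and substitution in (\ref{darboux}) returns the original $\cD$. We
choose the perturbation and $\varepsilon$ so that the extra error in $C^K(\Pi)$
is below $2^{-K}$.

In the Hermitian case we take $\varepsilon$ real, and let rows correspond to
columns under $\xi\mapsto\xi^*\Gamma^{-1}$. This map sends elementary columns to
elementary rows.
\end{proof}

We illustrate these results on members of the hierarchy listed in \cite{CS1}.

\begin{enumerate}
\item $k=2$, $s=1$, $n=0$, with $J=\gamma=1$, $A=0$, $c_0=0$ and $B=D^2+v$.
This gives the stationary matrix DS system
\begin{equation}\label{DS}
\begin{gathered}
q_{xx}+c_1q_{tt}+vq+c_1qS=0,\qquad r_{xx}+c_1r_{tt}+rv+c_1Sr=0,\\
v_t=-2(qr)_x,\qquad S_x=-2(rq)_t,
\end{gathered}
\end{equation}
where $S=\omega_{10}-\omega_{01}-\omega_{00}^2-\omega_{00,t}$. Every solution
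of (\ref{DS}) arises in this way, since the last relation can serve as the
definition of $\omega_{10}$. Also $S=-T_{01}-T_{00}^2-T_{00,t}$, and this
expression is unchanged by (\ref{change}). So Corollary~\ref{dense}
approximates all four functions $q,r,v,S$. It applies both in the elliptic case
$c_1>0$ and in the hyperbolic case $c_1<0$.

\item $k=3$, $s=2$, $n=0$, $\gamma=1$. Here Corollary~\ref{dense} applies to
the stationary matrix mKdV-type system and to its Hermitian reduction.

\item $k=1$, $n=2$, $\gamma=0$. For $s=0$ this is the Manakov system, and for
$s=1$ it is the generalization proposed at the end of \cite{CS1}.
Theorem~\ref{main} applies to both.
\end{enumerate}

Finally, we show that no fixed faster rate can replace (\ref{rate}).

\begin{theorem}\label{sharp}
Consider (\ref{DS}) with $N=m=1$ and $c_1=-1$. Let $\varepsilon_K>0$ be any
sequence that is $O(K^{-\infty})$. There is a smooth solution on $\mathbb R^2$
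with the following property for all large $K$. Every BDT of the zero solution
that has order at most $K$ and $\det\Delta\ne0$ on $[0,2\pi]\times\{0\}$
differs from it by at least $\varepsilon_K$, in the supremum norm of $(v,Q,R)$
on this segment.
\end{theorem}

\begin{proof}
Put $\sigma_j=\sup\{K^2\varepsilon_K:4K+2\ge j\}$. This sequence is positive,
nonincreasing and $O(j^{-\infty})$. Take
\[
q=\sum_{j\ge1}(-1)^j\sigma_j\cos j(x+t),\qquad r=v=0,\qquad \Theta=0 .
\]
For any solution, consider on the segment the system
\[
y_{xx}=(\lambda-v)y-Q\eta,\qquad \eta_x=Ry.
\]
Let $\tau(\lambda)$ be the value $y_x(2\pi)$ for the initial data $y=y_x=0$,
$\eta=e_0$. For the chosen solution, $\tau(-j^2)=-\pi(-1)^j\sigma_j$.

Let $\hat\tau$ belong to an approximant with error $\varepsilon\le1$. At
$\lambda=-j^2$ the free system is orthogonal in the variables $(y,y_x/j,\eta)$.
So Gronwall's inequality gives
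\[
|\hat\tau(-j^2)-\tau(-j^2)|\le C_0\,j\varepsilon,
\]
with $C_0$ independent of $j$ and of the approximant.

By (\ref{linx}), the system of the approximant has a fundamental matrix
$\cW_0\cD e^{xU_0}$, where $\cW_0$ does not depend on $\lambda$. Moreover
$e^{2\pi U_0}=I$ at $\lambda=-j^2$. Put
$g(\lambda)=\prod_i(\lambda-\lambda_i)(\lambda-\tilde\lambda_i)$. By the
formulae for $\cD^{\pm1}$, the function $g\hat\tau$ agrees at all points $-j^2$
with one polynomial of degree at most $2K$. Hence
$|g|^2\operatorname{Re}\hat\tau$ agrees there with a real polynomial $h$ of
degree at most $4K$.

Suppose that $C_0(4K+2)\varepsilon<\pi\sigma_{4K+2}$. Then $(-1)^jh(-j^2)\le0$
for $1\le j\le4K+2$, with equality only at the zeros of $g$, of which there are
at most $2K$. The divided difference of $h$ over these $4K+2$ points is then a
sum of terms of one sign, not all zero. This contradicts $\deg h\le4K$. Hence
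\[
\varepsilon\ge\frac{\pi K^2\varepsilon_K}{C_0(4K+2)}\ge\varepsilon_K
\]
for large $K$.
\end{proof}

\section{Conclusions}

We have shown that on a convex domain the BDTs of any one solution of the
(1+1)-BDk-cKP hierarchy approximate all other solutions, with error
$O(K^{-\infty})$. Theorem~\ref{sharp} shows that this rate is optimal for the
hierarchy as a whole, although individual members may admit better rates. As a
consequence, a differential identity in $q$, $r$ and the coefficients of $A$
and $B$ holds for all smooth solutions once it has been verified for the BDTs
of the zero solution.

Convexity cannot be replaced by simple connectedness. For $k=n=1$,
$J=\tilde J=1$ and $s=\gamma=0$ we have $U_0=V_0$, so all BDTs of zero depend
only on $x+t$. Take a horseshoe-shaped domain whose two arms cross the same
lines $x+t={\rm const}$. A solution with $r=0$ and $q_t=q_x$ can vanish on one
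arm and not on the other, and it then cannot be approximated.

Our proof guarantees that the approximants are regular only near the chosen
compact set. It assumes that $J$ is invertible and that $M$ contains
$\partial_t$. It preserves the Hermitian reduction, but we do not claim this
for other reductions, such as the condition $r={\rm const}$ that leads to the
Nizhnik equation. It would be interesting to treat these reductions, to find
the exact rate for analytic solutions, and to extend Theorem~\ref{main} to the
(2+1)-dimensional hierarchies of \cite{CS2,CS3}.

\begin{thebibliography}{99}

\bibitem{ZS} V.~E. Zakharov and A.~B. Shabat, Funct. Anal. Appl. {\bf 13}, 166
(1979).

\bibitem{MS} V.~B. Matveev and M.~A. Salle, {\it Darboux Transformations and
Solitons} (Springer, Berlin, 1991).

\bibitem{Dickey} L.~A. Dickey, {\it Soliton Equations and Hamiltonian Systems},
2nd ed. (World Scientific, Singapore, 2003).

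\bibitem{KSS} B. Konopelchenko, J. Sidorenko, and W. Strampp, Phys. Lett. A
{\bf 157}, 17 (1991).

\bibitem{Cheng} Y. Cheng, J. Math. Phys. {\bf 33}, 3774 (1992).

\bibitem{SS} J. Sidorenko and W. Strampp, J. Math. Phys. {\bf 34}, 1429 (1993).

\bibitem{WLG} R. Willox, I. Loris, and C.~R. Gilson, Inverse Problems {\bf 13},
849 (1997).

\bibitem{CS1} O.~I. Chvartatskyi and Yu.~M. Sydorenko, ``A new
(1+1)-dimensional matrix k-constrained KP hierarchy,'' arXiv:1303.7064.

\bibitem{CS2} O.~I. Chvartatskyi and Yu.~M. Sydorenko, ``A new bidirectional
generalization of (2+1)-dimensional matrix k-constrained KP hierarchy,''
arXiv:1303.6510.

\bibitem{CS3} O. Chvartatskyi and Yu. Sydorenko, ``Darboux transformations for
(2+1)-dimensional extensions of the KP hierarchy,'' SIGMA {\bf 11}, 028 (2015).

\bibitem{CDM} O. Chvartatskyi, A. Dimakis, and F. M\"uller-Hoissen,
``Self-consistent sources for integrable equations via deformations of binary
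Darboux transformations,'' arXiv:1510.05166.

\bibitem{Mal} B. Malgrange, Ann. Inst. Fourier {\bf 6}, 271 (1956).

\bibitem{SW} G. Segal and G. Wilson, Publ. Math. IH\'ES {\bf 61}, 5 (1985).

\bibitem{TU} C.-L. Terng and K. Uhlenbeck, Commun. Pure Appl. Math. {\bf 53}, 1
(2000).

\bibitem{Mar} V.~A. Marchenko, ``The Cauchy problem for the KdV equation with
non-decreasing initial data,'' in {\it What Is Integrability?}, edited by
V.~E. Zakharov (Springer, Berlin, 1991).

\bibitem{Nab} P.~V. Nabelek, ``Algebro-geometric finite gap solutions to the
Korteweg--de Vries equation as primitive solutions,'' arXiv:1907.09667.

\bibitem{Dom} A.~V. Domrin, ``Meromorphic extension of solutions of soliton
equations,'' Izv. Math. {\bf 74}, 461 (2010).

\bibitem{DS} V.~G. Drinfeld and V.~V. Sokolov, J. Sov. Math. {\bf 30}, 1975
(1985).

\bibitem{Sakh} A.~L. Sakhnovich, Inverse Problems {\bf 10}, 699 (1994).

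\bibitem{BC} R. Beals and R.~R. Coifman, Commun. Pure Appl. Math. {\bf 37}, 39
(1984).

\bibitem{ZM} V.~E. Zakharov and S.~V. Manakov, Funct. Anal. Appl. {\bf 19}, 89
(1985).

\bibitem{BGK} H. Bart, I. Gohberg, and M.~A. Kaashoek, {\it Minimal
Factorization of Matrix and Operator Functions} (Birkh\"auser, Basel, 1979).

\end{thebibliography}

\end{document}
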